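\documentclass[12pt,a4paper]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\pf}{\noindent\emph{Proof. }}
\newcommand{\epf}{\hfill$\Box$\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\N}{\mathcal N}
\newcommand{\aff}{\operatorname{aff}}

\title{Closed braids in every dimension \\ via a coloring lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two classical theorems connect knots with braids. Alexander's theorem says that every link is isotopic to a closed braid, and Markov's theorem says when two closed braids give the same link. Here both are extended to PL manifolds of arbitrary dimension.

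More precisely, every closed oriented PL $k$-manifold in $\R^{k+l}$, $l\ge2$, is proved to be ambient isotopic to a closed braid. In codimension two this was known for $k\le3$. Moreover, two locally flat closed braids are proved to be ambient isotopic if and only if they are related by braid isotopies and by two explicit moves, each adding one sheet, or their inverses. The main tool is a coloring lemma, in which the labels ``over'' and ``under'' of the classical proof are replaced by $k+1$ colors.
\end{abstract}

\noindent{\bf Keywords}: closed braid; Alexander's theorem; Markov's theorem; branched covering; colored triangulation.

\smallskip
\noindent{\bf 2020 Mathematics Subject Classification}: 57K45 - 57Q35 - 57Q37 - 57M12 - 57Q15.

\section{Introduction}

The description of a manifold as a system of sheets over a sphere goes back to two short notes of Alexander. The first \cite{A20} shows that every closed oriented PL $k$-manifold is a branched covering of $\mathbb S^k$. The second \cite{A23} is an embedded version for $k=1$: every oriented link in $\R^3$ is isotopic to a closed braid. Markov's theorem \cite{Mar,Bir} then lists the moves relating two closed braids of the same link. Much of the algebraic theory of knots rests on these last two results.

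Closed braids make sense in any dimension. A closed oriented $k$-manifold in $\R^{k+l}$ is a closed braid if the projection from an $(l-1)$-dimensional axis makes it a branched covering of $\mathbb S^k$. After Rudolph's work on braided surfaces \cite{Rud}, Alexander's theorem for surfaces in $\R^4$ was announced by Viro and proved by Kamada \cite{Ka1}, who also obtained a Markov theorem \cite{Ka2,Ka3}. Kolay \cite{Ko1} proved the PL Alexander theorem for $3$-manifolds in $\R^5$, and in the range $2l\ge k+2$. Related results on braided embeddings can be found in \cite{CK,EF,Ko2}. To our knowledge, Alexander's theorem has remained open in all the other cases, in particular for $l=2$ and every $k\ge4$, and no Markov theorem was known for $k\ge3$.

The classical proof has three steps.
\begin{itemize}
\item Call a simplex positive or negative, according to the way it turns around the axis.
\item Cut a negative simplex into pieces, each lying either over or under the rest of the link.
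\item Throw each piece across the axis.
\end{itemize}
The difficulty in high dimension is the second step: many sheets meet, and a piece may be caught between two of them.

Our construction has some resemblance to the theory of colored triangulations, as used by Casali, Cristofori, Dartois and Grasselli \cite{CCDG}. There a $k$-manifold is handled through a bipartition of its simplices, which records the orientation, and a labeling by $k+1$ colors. For an embedded manifold, the sign with respect to the axis plays the role of the bipartition. Our colors are $k+1$ small windows on the axis. We show that any simplex can be cut into pieces, each having an unobstructed view of one window (Proposition \ref{coloring}).

This gives Alexander's theorem for all $k\ge1$ and $l\ge2$, with no assumption of local flatness (Theorem \ref{alexander}). In particular, every embedded manifold can be positioned so that its projection is described by a covering of colored graphs (Corollary \ref{gems}).

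The coloring lemma also allows us to steer around prescribed obstacles. This leads to a Markov theorem in the same range of dimensions. It holds for all links with respect to linear isotopy (Theorem \ref{markov}), and for locally flat links with respect to ambient isotopy (Corollary \ref{markovflat}).

The move across the axis is Alexander's, in the cellular form used in \cite{Ka3,Ko1}. Our Markov moves are modeled on those of Birman \cite{Bir} and on the $L$-moves of Lambropoulou and Rourke \cite{LR}, whose overall plan of proof we also follow. All results are piecewise linear, and the branch sets are arbitrary polyhedra of codimension two. The smooth problem is not settled here.

Section \ref{prel} collects the basic notions, and Section \ref{flips} contains the coloring lemma. Sections \ref{secA} and \ref{secM} are devoted to the two main theorems. Some remaining questions are listed in Section \ref{concl}.

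\section{Colored graphs, links and closed braids}\label{prel}

Throughout the paper $k\ge1$, $l\ge2$ and $d=k+l$. For standard PL topology we refer to \cite{RS}. Ambient isotopies are PL and have compact support.

\subsection{Colored graphs}

A \emph{$(k+1)$-colored graph} is a connected $(k+1)$-regular multigraph whose edges are properly colored by $\Delta_k=\{0,\dots,k\}$. It is dual to a triangulation in which the vertices of each $k$-simplex are labeled bijectively by $\Delta_k$. If the triangulation is oriented, the graph is bipartite: a simplex is white or black according to whether the order of its labels agrees with the orientation.

Let $k\ge2$. If $\Gamma$ has $2p$ vertices and $g_{rs}$ cycles colored by $\{r,s\}$, its \emph{G-degree} is given by \cite{CCDG}
\begin{equation}\label{gdeg}
\omega_G(\Gamma)=\frac{(k-1)!}{2}\Big(k+\frac{k(k-1)}2\,p-\sum_{r<s}g_{rs}\Big).
\end{equation}

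\subsection{Links and linear isotopies}

A \emph{cell} is a convex polytope, and its interior is taken within its affine hull. A \emph{dissection} of a set is a finite family of $k$-cells with disjoint interiors whose union is that set. If $z\notin\aff\tau$, then $z*\tau$ denotes the pyramid with base $\tau$ and apex $z$.

To \emph{cut} a $k$-cell along finitely many affine functions means to dissect it by their zero sets. On each resulting cell, each function is then either everywhere $\ge0$ or everywhere $\le0$.

\begin{defn}{\rm
A \emph{link} is a closed oriented PL $k$-manifold $M\subset\R^d$, not necessarily connected or locally flat. A \emph{linear isotopy} is a continuous family of embeddings $f_t:K\to\R^d$ of a finite simplicial complex, each affine on every simplex.}
\end{defn}

\begin{lemma}\label{stable}
\begin{itemize}
\item[(a)] A simplexwise affine embedding of a finite complex remains an embedding after a small motion of the vertices.
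\item[(b)] Let $\tau_1,\dots,\tau_s$ be cells in a compact polyhedron $Q$. Suppose that each pyramid $z_i*\tau_i$ meets $Q$ only in $\tau_i$, and that distinct pyramids meet only in $Q$. Then the same holds after a small motion of the $z_i$ and a small linear isotopy of $Q$ which is affine on each $\tau_i$.
\item[(c)] Linear isotopy is an equivalence relation on links, and it implies ambient isotopy.
\end{itemize}
\end{lemma}

\pf (a) Suppose that two distinct points have the same image. Subtracting the common part of their barycentric coordinates and rescaling, we get two points of disjoint simplices with the same image. So the map is an embedding if and only if disjoint simplices have disjoint images, which is an open condition.

(b) Triangulate $Q$ so that the $\tau_i$ are subcomplexes, add the cones over them, and apply (a).

(c) A linear isotopy is also linear on every subdivision. Hence two of them can be concatenated by means of a common subdivision of the intermediate link.

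Given $t_0$, triangulate a large cube so that a subdivision of $f_{t_0}(K)$ is an interior subcomplex. For $t$ near $t_0$, move the vertices of this subcomplex according to $f_t$ and fix the others. By (a), this is a PL homeomorphism of the cube fixing its boundary. Such a homeomorphism is isotopic to the identity by Alexander's trick, and we conclude by compactness of the time interval. \epf

\subsection{Closed braids}

Write the points of $\R^d$ as $x=(u,h)\in\R^{k+1}\times\R^{l-1}$. The \emph{axis} is $A=\{u=0\}$, which we identify with $\R^{l-1}$. The first coordinate of $h$ is denoted by $h^1$.

\begin{defn}{\rm
Let $v_0,\dots,v_k$ be a positively ordered affine basis of an oriented $k$-cell. The cell is \emph{positive}, \emph{negative} or \emph{singular} according to whether $\det(u(v_0),\dots,u(v_k))$ is positive, negative or zero.

A link is \emph{transverse} if a triangulation of it has no singular $k$-simplices; its \emph{negative part} is then the union of the negative ones. It is a \emph{closed braid} if all its $k$-simplices are positive.}
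\end{defn}

These notions do not depend on the triangulation. A closed braid misses $A$, and $u/|u|:M\to\mathbb S^k$ is injective and orientation-preserving on each $k$-simplex. So this map is a branched covering, whose degree is called the \emph{degree} of the braid.

For each nonsingular $k$-cell $\eta$ there are linear maps $\lambda_\eta:\R^{k+1}\to\R$ and $H_\eta:\R^{k+1}\to\R^{l-1}$ such that
\begin{equation}\label{hull}
\aff\eta=\{(u,h)\ :\ \lambda_\eta(u)=1,\ h=H_\eta(u)\}.
\end{equation}
In particular, $\aff\eta$ misses $A$.

\section{General properties of flips and colorings}\label{flips}

\begin{defn}{\rm
Let $\tau$ be a negative cell in a link $M$. Let $z*\tau$ be a pyramid which meets $M$ only in $\tau$ and whose interior meets $A$. The \emph{flip} of $\tau$ with apex $z$ replaces $\tau$ by $z*\partial\tau$.

A \emph{multiple flip} of a negative cell $\sigma$ consists of flips of all the cells of a dissection of $\sigma$, whose pyramids meet one another only in $M$.}
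\end{defn}

\begin{lemma}\label{flip}
A flip is realized by a linear isotopy fixing $M$ outside the interior of $\tau$, and all the new $k$-cells are positive.
\end{lemma}

\pf Cone $\tau$ from an interior point, and move this point to $z$ along a segment.

By \eqref{hull}, $u$ maps $z*\tau$ isomorphically onto a $(k+1)$-cell having the origin in its interior. Hence all the facets of $z*\tau$, oriented as its boundary, have the same sign. They are the new cells together with $\tau$ reversed, and the latter is positive. \epf

It is convenient to describe flips by their limits, in which the apex lies on the axis.

\begin{defn}{\rm
A point $q\in A\setminus\aff\tau$ is \emph{clear} for a $k$-cell $\tau\subset M$ if $(q*\tau)\cap M=\tau$. A \emph{fan} over a negative cell $\sigma\subset M$ is a family $\F=\{(\tau_i,q_i)\}$, where the $\tau_i$ form a dissection of $\sigma$, the points $q_i$ are distinct, and $q_i$ is clear for $\tau_i$.}
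\end{defn}

By Lemma \ref{stable}(b), the clear points of a cell form an open subset of $A$. Moreover, for a nonsingular $\sigma$ and distinct $q,q'\in A$,
\begin{equation}\label{pencil}
(q*\sigma)\cap(q'*\sigma)=\sigma.
\end{equation}
Indeed, let $(1-s)x+sq=(1-s')x'+s'q'$ with $x,x'\in\sigma$. Applying $\lambda_\sigma\circ u$ gives $s=s'$, and $s<1$ because $q\ne q'$. Then $u(x)=u(x')$, so $x=x'$ and $s=0$.

\begin{lemma}\label{fan}
Let $\F$ be a fan over $\sigma$. Choose points $z_i$ close enough to $q_i$, with $-u(z_i)$ in the interior of the cone spanned by $u(\tau_i)$. Then the $z_i$ define a multiple flip of $\sigma$, whose result is denoted by $M^\F$.

Up to a linear isotopy which moves only the new apexes and keeps the new cells positive, $M^\F$ does not depend on the $z_i$ or on small motions of the $q_i$, and every multiple flip of $\sigma$ is of this form.
\end{lemma}

\pf The condition on $u(z_i)$ says that $A$ meets the interior of $z_i*\tau_i$. The other conditions follow from \eqref{pencil} and Lemma \ref{stable}(b). The allowed points $z_i$ in a small ball around $q_i$ form a convex set, which gives the independence.

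Conversely, given a multiple flip, let $q_i$ be the point where $A$ meets $z_i*\tau_i$. Then $\{(\tau_i,q_i)\}$ is a fan. Sliding each $z_i$ towards $q_i$ only shrinks the pyramids, so it gives the required isotopy. \epf

The next statement is the key to the whole paper. The segment from $x$ to $q$, with $x$ removed, is denoted by $(x,q]$.

\begin{prop}[Coloring lemma]\label{coloring}
Let $\mathcal E$ be a finite set of nonsingular $k$-cells, let $\sigma$ be any $k$-cell, and let $O\subset A$ be a nonempty open set. Then there are nonempty open sets $O_0,\dots,O_k\subset O$, a dissection of $\sigma$, and a color $\gamma(\tau)\in\Delta_k$ for each of its cells $\tau$, such that
$$(x,q]\cap\eta=\emptyset\qquad\text{for all } x\in\tau,\ q\in O_{\gamma(\tau)},\ \eta\in\mathcal E.$$
\end{prop}

\pf For $\eta\in\mathcal E$, consider the affine functions
$$a_\eta(u,h)=H^1_\eta(u)-h^1,\qquad b_\eta(u,h)=\lambda_\eta(u)-1.$$
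Suppose that $(1-s)x+sq\in\eta$, with $x=(u,h)$, $q\in A$ and $0<s\le1$. Then $s<1$, and \eqref{hull} gives
$$(1-s)\lambda_\eta(u)=1,\qquad (1-s)h+sq=(1-s)H_\eta(u).$$
Therefore $b_\eta(x)=s/(1-s)$, and
\begin{equation}\label{block}
b_\eta(x)>0,\qquad a_\eta(x)=q^1\,b_\eta(x).
\end{equation}
So it suffices to rule out \eqref{block}. We may discard every $\eta$ for which $b_\eta$ vanishes identically on $\sigma$. For the others, $\varphi_\eta=a_\eta/b_\eta$ is a rational function on $\aff\sigma$. Let $\sigma^\circ$ be the dense open subset of $\sigma$ where all these $b_\eta$ are nonzero.

Any $k+1$ rational functions of $k$ variables satisfy a nontrivial polynomial relation. Hence, for each choice of $\eta_0,\dots,\eta_k$, the map $(\varphi_{\eta_0},\dots,\varphi_{\eta_k})$ sends $\sigma^\circ$ into a proper algebraic subset of $\R^{k+1}$. Let $I$ be an open interval contained in $\{q^1:q\in O\}$. We can choose a cube
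$$\prod_{i\in\Delta_k}[c_i-\varepsilon,c_i+\varepsilon]\ \subset\ I^{k+1}$$
missing these finitely many algebraic sets. Then for each $x\in\sigma^\circ$ there is a color $i$ such that
\begin{equation}\label{free}
|\varphi_\eta(x)-c_i|>\varepsilon\qquad\text{for all }\eta.
\end{equation}
Put $O_i=\{q\in O:|q^1-c_i|<\varepsilon\}$, and cut $\sigma$ along all the functions $b_\eta$ and $a_\eta-(c_i\pm\varepsilon)b_\eta$. In each resulting cell $\tau$ choose a point $x_0\in\sigma^\circ$, and let $\gamma(\tau)=i$ be a color satisfying \eqref{free} at $x_0$.

Fix $\eta$. If $b_\eta(x_0)<0$, then $b_\eta\le0$ on $\tau$, and \eqref{block} fails. If $b_\eta(x_0)>0$, then by \eqref{free} one of the inequalities
$$a_\eta\ge(c_i+\varepsilon)b_\eta,\qquad a_\eta\le(c_i-\varepsilon)b_\eta$$
holds strictly at $x_0$, and hence holds on all of $\tau$. Again \eqref{block} fails for every $q\in O_i$. \epf

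\begin{rem}{\rm
The cells of $\mathcal E$ may touch $\sigma$, and arbitrarily many of them may share a face with it. At points of contact $a_\eta=b_\eta=0$, so $\varphi_\eta$ need not be continuous there, and making the pieces small would not be enough. The cuts work because every hyperplane $a_\eta=c\,b_\eta$ contains the locus of contact.}
\end{rem}

\section{Alexander's theorem in arbitrary dimension}\label{secA}

\begin{thm}\label{alexander}
Let $k\ge1$ and $l\ge2$. Every closed oriented PL $k$-manifold $M\subset\R^{k+l}$ is linearly isotopic, and hence ambient isotopic, to a closed braid. If $M$ is transverse, the isotopy can be chosen to fix all its positive simplices.
\end{thm}

\pf By Lemma \ref{stable}(a), a small generic motion of the vertices makes $M$ transverse. We argue by induction on the number $n$ of cells in a dissection of its negative part. If $n=0$, then $M$ is a closed braid.

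Otherwise, let $\sigma$ be one of these cells. Apply Proposition \ref{coloring} with $O=A$, taking as $\mathcal E$ the set of all $k$-simplices of $M$. Every point of $O_{\gamma(\tau)}$ is then clear for $\tau$. Choosing distinct such points, one for each cell $\tau$, we obtain a fan $\F$ over $\sigma$.

By Lemmas \ref{flip} and \ref{fan}, $M^\F$ is a transverse link, obtained from $M$ by a linear isotopy which moves only $\sigma$. Its negative part is the union of the other $n-1$ cells. \epf

\begin{rem}{\rm
The condition $l\ge2$ is necessary: for $l=1$ the axis is a point, and a closed braid is a union of nested spheres.}
\end{rem}

\begin{rem}{\rm
Suppose that a colored triangulation with $2p$ simplices is embedded so that $u$ sends each vertex of color $i$ to the $i$-th basis vector of $\R^{k+1}$. Then the white simplices are positive and the black ones are negative. Flipping the black simplices is the construction behind Alexander's $p$-fold covering \cite{A20}. The proof above performs it inside an arbitrary embedding.}
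\end{rem}

\begin{cor}\label{gems}
Every connected link with $k\ge2$ is ambient isotopic to one whose projection to $\mathbb S^k$ is described by a color-preserving covering $\Gamma\to\Lambda$ of bipartite $(k+1)$-colored graphs, where $\Gamma$ represents the link and $\Lambda$ represents $\mathbb S^k$. If the degree is $m$, and $b=\sum_{r<s}\big(m\,g_{rs}(\Lambda)-g_{rs}(\Gamma)\big)$ is the total branching number, then
$$\omega_G(\Gamma)=m\,\omega_G(\Lambda)+\frac{(k-1)!}{2}\big(b-k(m-1)\big).$$
\end{cor}

\pf By Theorem \ref{alexander} we may assume that the link is a closed braid. Triangulate $\R^{k+1}$ by simplicial cones, so that the cone over each projected simplex is a subcomplex. Subdivide barycentrically and color by dimension. This gives a colored triangulation of $\mathbb S^k$, which lifts to the link.

Two adjacent $k$-simplices of the link are both positive, so they project to opposite sides of their common facet. Hence the induced map of dual graphs is a covering. The formula follows by applying \eqref{gdeg} to both graphs. \epf

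\section{Markov's theorem in arbitrary dimension}\label{secM}

\subsection{The moves}

A \emph{braid isotopy} is a linear isotopy through closed braids.

\begin{defn}{\rm
The two \emph{Markov moves} are the following operations on closed braids.
\begin{itemize}
\item[(I)] \emph{Splitting.} Let $M$ be a transverse link whose negative part is a single cell $\tau$, cut by a hyperplane into cells $\tau'$ and $\tau''$. Let $q$ be clear for $\tau$, and let $q''\ne q$ be clear for $\tau''$. Replace $M^{\{(\tau,q)\}}$ by $M^{\{(\tau',q),(\tau'',q'')\}}$.
\item[(II)] \emph{Tilting.} Let $M_t$, $|t|\le1$, be a linear isotopy which misses $A$ and is affine on a $k$-simplex $\sigma_t\subset M_t$. Suppose that $M_t$ is positive outside $\sigma_t$, that $\sigma_t$ is positive for $t<0$ and negative for $t>0$, and that one point $q$ is clear for all the $\sigma_t$. Replace $M_{-1}$ by $M_1^{\{(\sigma_1,q)\}}$.
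\end{itemize}
Two closed braids are \emph{Markov equivalent} if they are related by finitely many braid isotopies, Markov moves and inverse Markov moves.}
\end{defn}

Each move amounts to creating one negative cell without crossing the axis and then flipping it. So it raises the degree by one.

\begin{thm}\label{markov}
Let $k\ge1$ and $l\ge2$. Two closed braids in $\R^{k+l}$ are linearly isotopic if and only if they are Markov equivalent.
\end{thm}

The ``if'' part follows from Lemma \ref{flip}. For the converse, we attach a Markov class to every transverse link, and then prove that it is invariant under linear isotopy.

\subsection{The Markov class of a transverse link}

\begin{lemma}\label{onecell}
Let the negative part of a transverse link $M$ be a single cell $\sigma$. Then $M^\F$ and $M^{\F'}$ are Markov equivalent for any two fans $\F,\F'$ over $\sigma$.
\end{lemma}

\pf Call \emph{elementary} the change of a fan which replaces one pair $(\tau,q)$ by $(\tau',q),(\tau'',q'')$. Here a hyperplane cuts $\tau$ into $\tau'$ and $\tau''$, and $q''$ is clear for $\tau''$ and does not occur in the fan. By \eqref{pencil} and Lemma \ref{stable}(b), we can flip the other cells first and keep $q,q''$ clear. Thus an elementary change is a move (I), up to braid isotopy.

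Any cut can be made by an elementary change, with $q''$ close to $q$. Cutting along the hyperplanes of all facets of cells of $\F$ and $\F'$, we may assume that the two fans have the same cells. After a small motion, all the points occurring in them are distinct.

It remains to change the points one at a time. If $\tau$ has the point $q$ in $\F$ and $q'$ in $\F'$, cut $\tau$ arbitrarily. Then $(\tau',q),(\tau'',q')$ is obtained by an elementary change both from $(\tau,q)$ and from $(\tau,q')$. \epf

A singular simplex with vertices $v_0,\dots,v_k$ is called \emph{generic} if the vectors $u(v_i)$ are affinely independent and any $k$ of them are linearly independent. Its affine hull then meets $A$ in exactly one point, which lies in the affine hull of none of its facets.

\begin{lemma}\label{obstacle}
Let $M$ be a link which is nonsingular outside a $k$-cell $\sigma\subset M$, and let $P$ be of one of the following types:
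\begin{itemize}
\item[(a)] $\sigma$ is negative, and $P$ is a union of finitely many pyramids $q*\tau$, where $\tau\subset\sigma$ and $q$ is clear for $\tau$;
\item[(b)] $\sigma$ is a generic singular simplex, and $P=\sigma$ or $P=q*\sigma$, where $q$ is clear for $\sigma$.
\end{itemize}
Let $\sigma_1,\dots,\sigma_n\subset M$ be negative cells whose interiors are disjoint from one another and from $\sigma$. Then they can be removed, in this order, by multiple flips whose pyramids meet $P$ only in points of their bases.
\end{lemma}

\pf We claim that $\sigma_1$ has a dissection in which each cell $\tau_1$ comes with a nonempty open set $O\subset A$ such that $(x,q']\cap P=\emptyset$ for all $x\in\tau_1$ and $q'\in O$.

Granting this, apply Proposition \ref{coloring} to each $\tau_1$ and its set $O$, taking as $\mathcal E$ the nonsingular simplices of $M$. We obtain a fan over $\sigma_1$ whose pyramids meet $M\cup P$ only in their bases. By Lemma \ref{stable}(b), the same holds for a multiple flip close to it. The new link satisfies the same hypotheses, and we continue with $\sigma_2$.

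We prove the claim in case (a). For $c\in\R$ put
$$\ell_c(u,h)=h^1-H^1_\sigma(u)-c\,(1-\lambda_\sigma(u)).$$
On $A$ this function equals $h^1-c$. At a point $(1-s)y+sq$, with $y\in\sigma$ and $q\in A$, it equals $s(q^1-c)$. Let $c_1<\dots<c_r$ be the first coordinates of the apexes occurring in $P$, and cut $\sigma_1$ along the $\ell_{c_j}$. On each cell, one of the following holds identically:
$$\ell_{c_1}\le0;\qquad \ell_{c_j}\ge0\ge\ell_{c_{j+1}}\ \text{ for some fixed } j;\qquad \ell_{c_r}\ge0.$$
Let $O$ be the set of points of $A$ satisfying the corresponding strict inequalities. These hold on all of $(x,q']$, and at no point of $P$.

Now consider case (b). The set $\aff P$ meets $A$. If it does not contain $A$, some affine function $\ell$ vanishes on $P$ and is nonconstant on $A$. Cut $\sigma_1$ along $\ell$, and take $O=A\cap\{\pm\ell>0\}$ for the cell on which $\pm\ell\ge0$.

Otherwise $l=2$, $P=q*\sigma$, and $W=\aff P$ is a hyperplane containing $A$. Write
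$$P=\{x\in W:\ell_j(x)\le0\text{ for all }j\},$$
where the affine functions $\ell_j$ on $\R^d$ correspond to the facets of $P$. Since $\sigma$ is generic and $q\notin\aff\sigma$, the affine hull of each facet meets $A$ in exactly one point. So each $\ell_j$ is nonconstant on $A$.

Cut $\sigma_1$ along the $\ell_j$, and let $\tau_1$ be a resulting cell. Some $\ell_j$ is $\ge0$ on $\tau_1\cap W$. If not, every $\ell_j$ would be $\le0$ on $\tau_1$ and negative at some point of $\tau_1\cap W$. The average of these points would lie in the interior of $P$, which misses $M$.

Take $O=A\cap\{\ell_j>0\}$ for this $j$. If $x\in\tau_1\cap W$, then $\ell_j>0$ on $(x,q']$. If $x\notin W$, then $(x,q']$ meets $W$ only at $q'$, which is not in $P$. \epf

Let $M$ be transverse, and let $\N$ be a dissection of its negative part. A \emph{braiding} of $(M,\N)$ is a closed braid obtained by performing multiple flips of the cells of $\N$, one after another, in any order. Braidings exist by the proof of Theorem \ref{alexander}.

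\begin{prop}\label{class}
All braidings of a transverse link $M$ are Markov equivalent, whatever the dissection $\N$. Their class $[M]$ is constant along linear isotopies through transverse links.
\end{prop}

\pf First consider a linear isotopy $M_t$ through transverse links, which is affine on each cell of $\N$. By Lemma \ref{stable}(b), the flips producing a braiding of $M_{t_0}$ can be repeated, with the same apexes, for all $t$ near $t_0$. The results form a braid isotopy. Hence:

\medskip
\noindent$(*)$\quad \emph{if all braidings of each $(M_t,\N)$ are Markov equivalent, their class does not depend on $t$.}
\medskip

We now prove, by induction on $n=|\N|$, that all braidings of $(M,\N)$ are Markov equivalent. The case $n=0$ is trivial. Let $n\ge1$, let $\sigma\in\N$, and let $\F$ be a fan over $\sigma$. By induction, $(*)$ and Lemma \ref{fan}, the braidings of $(M^\F,\N\setminus\{\sigma\})$ have a well-defined class $c(\sigma,\F)$. Moreover, every braiding of $(M,\N)$ belongs to one of these classes.

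Let $\F'$ be a second fan over $\sigma$, and let $P$ be the union of the pyramids of $\F$ and $\F'$. Use Lemma \ref{obstacle}(a) to remove the other cells of $\N$, in any prescribed order. We get a link $M^*$ with negative part $\sigma$, in which $\F$ and $\F'$ are still fans.

Choose the apexes for $\F$ close enough to the axis. By Lemma \ref{stable}(b), its pyramids then meet those used to build $M^*$ only in $M$, so the two sets of flips commute. Thus $(M^*)^\F$ is a braiding of $(M^\F,\N\setminus\{\sigma\})$, and it represents $c(\sigma,\F)$. The same holds for $\F'$. By Lemma \ref{onecell}, $c(\sigma,\F)=c(\sigma,\F')$; call this class $c(\sigma)$.

The closed braid $(M^*)^\F$ is also a braiding which starts with any prescribed $\sigma'\ne\sigma$. Hence $c(\sigma)=c(\sigma')$, and the induction is complete.

Next, let $\N'$ refine $\N$. Applying Proposition \ref{coloring} separately to the cells of $\N'$, we can find a braiding of $(M,\N)$ whose dissections refine $\N'$. It is also a braiding of $(M,\N')$. Any two dissections have a common refinement, so the class does not depend on $\N$.

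The last statement follows from $(*)$, taking as $\N$ the negative simplices of the complex on which the isotopy is defined. \epf

\subsection{Crossing a singular position}

\noindent\emph{Proof of Theorem \ref{markov}.} A closed braid is a braiding of itself. So it suffices to show that $[M_0]=[M_1]$ for every linear isotopy $M_t=f_t(K)$ with transverse ends.

The embeddings of $K$ form an open set in the space of vertex positions. The determinants attached to distinct $k$-simplices are distinct irreducible polynomials. So the positions with two singular simplices have codimension at least two. The same is true of the positions with a non-generic singular simplex.

We may therefore assume that the path is \emph{generic}: $M_t$ is transverse except at finitely many times, and at each of them exactly one simplex is singular, is generic, and changes sign. By Proposition \ref{class}, it remains to compare the classes on the two sides of such a time $t_0$. Let $\sigma=\sigma_{t_0}$ be the singular simplex, and let $p$ be the point of $\aff\sigma\cap A$.

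\medskip
\noindent\emph{Case 1: $p\in\sigma$.} Then $p$ is an interior point of $\sigma$. Apply Lemma \ref{obstacle}(b) to $M_{t_0}$, with $P=\sigma$, to remove all the negative simplices. The same flips can be performed for $t$ near $t_0$. They give a linear isotopy $M_t^*$ which is positive outside $\sigma_t$.

Let $p_t\in\sigma_t$ be the point corresponding to $p$. By Lemma \ref{stable}(a), there is a ball $U$ around $p$ such that, for $z\in U$ and $t$ near $t_0$, replacing $\sigma_t$ by $z*\partial\sigma_t$ gives a link $M_t^*(z)$.

Let $D(t)$ be the determinant of $\sigma_t$, and let $D_i(t,z)$ be obtained from it by replacing the $i$-th vertex by $z$. The $D_i$ are the determinants of the simplices of $z*\partial\sigma_t$. The origin is interior to $u(\sigma)$, so the $D_i(t_0,z)$ are positive multiples of one nonzero linear function of $u(z)$. Fix $z\in U$ making them all positive. For $t$ near $t_0$, the links $M_t^*(z)$ then form a braid isotopy. We show that they represent $[M_t]$ on both sides of $t_0$.

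If $D(t)>0$, each $D_i$ is positive both at $z$ and at $p_t$. Moving $z$ to $p_t$ along a segment is thus a braid isotopy from $M^*_t(z)$ to $M_t^*$, which is a braiding of $M_t$.

If $D(t)<0$, Cramer's rule shows that $-u(z)$ is interior to the cone spanned by $u(\sigma_t)$. The pyramid $z*\sigma_t$ is the union of the cones $z'*\partial\sigma_t$, for $z'\in[p_t,z]$, so it meets $M_t^*$ only in $\sigma_t$. Hence $M^*_t(z)$ is obtained from $M_t^*$ by a flip, and it is a braiding of $M_t$.

\medskip
\noindent\emph{Case 2: $p\notin\sigma$, and $\sigma$ has a clear point $q$.} Apply Lemma \ref{obstacle}(b) with $P=q*\sigma$. As before, we obtain a linear isotopy $M_t^*$, for $t$ near $t_0$, which is positive outside $\sigma_t$. It misses $A$, and $q$ stays clear for $\sigma_t$.

On the side where $\sigma_t$ is positive, $M_t^*$ is a braiding of $M_t$. On the other side, $(M_t^*)^{\{(\sigma_t,q)\}}$ is a braiding of $M_t$. These two closed braids differ by a move (II).

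\medskip
\noindent\emph{Case 3: $p\notin\sigma$, in general.} Apply Proposition \ref{coloring} to $\sigma$, with $O=A\setminus\{p\}$, taking as $\mathcal E$ the other $k$-simplices of $M_{t_0}$. Since $O$ misses $\aff\sigma$, each resulting cell has a clear point. Choose a subdivision $K'$ of $K$ in which each $k$-simplex of $\sigma$ lies in one of these cells.

By Lemma \ref{stable}, there is a ball $\Omega$ of embeddings of $K'$, centered at $f_{t_0}$, in which the $k$-simplices outside $\sigma$ keep their signs, while those inside $\sigma$ miss $A$ and keep their clear points. For small $\delta>0$, join $f_{t_0-\delta}$ to $f_{t_0+\delta}$ by a generic path in $\Omega$. All its singular times fall under Case 2. Hence $[M_{t_0-\delta}]=[M_{t_0+\delta}]$. \epf

\subsection{Relationship between linear and ambient isotopy}

A link is \emph{locally flat} if each of its points is interior to a PL ball $B\subset\R^d$ such that $(B,B\cap M)$ is an unknotted ball pair. This always holds for $l\ge3$, by Zeeman's unknotting theorem \cite{Zee}.

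We use the following fragmentation theorem of Hudson and Zeeman \cite{HZ}: given an open cover of $\R^d$, the final map of an ambient isotopy is a finite composition of PL homeomorphisms, each supported in a member of the cover. The sweeping argument below is in the spirit of \cite{BM}.

\begin{prop}\label{linear}
Ambient isotopic locally flat links are linearly isotopic.
\end{prop}

\pf Let $D\subset\R^d$ be a PL $(k+1)$-ball meeting a link in a $k$-ball $E\subset\partial D$. We first show that replacing $E$ by the closure of $\partial D\setminus E$ is realized by a linear isotopy.

Choose a PL homeomorphism $\phi$ from a simplex $T\subset\R^{k+1}$ onto $D$, taking a facet $F$ to $E$. Choose finitely many hyperplanes, including those of the facets of $T$, so that $\phi$ is affine on each of their chambers in $T$. Let $o$ be a point, lying on none of the hyperplanes, from which $F$ is the only visible facet of $T$.

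Order the chambers by the number of hyperplanes separating them from $o$. A generic ray from $o$ meets them in increasing order. Starting from $F$, process the chambers in this order, each time replacing the facets visible from $o$ by the remaining ones. By induction, the current hypersurface is a continuous radial graph over $F$, with boundary $\partial F$, which meets the next chamber exactly in its visible facets. At the end it is the closure of $\partial T\setminus F$.

At each step, triangulate the front and the back of the chamber so that they correspond under projection from $o$, and move the vertices along the rays. This is a linear isotopy within the chamber, fixing the boundary of its front. Since $\phi$ is affine on the chamber, it gives a linear isotopy of the link.

Now let $M$ be locally flat, and let $g$ be the final map of an ambient isotopy. Write $g=g_1\cdots g_s$, where each $g_i$ is supported in the interior of a ball $B_i$ which either misses $M$ or forms an unknotted pair with $B_i\cap M$. Put $G=g_1\cdots g_{i-1}$. It suffices to connect $G(M)$ with $Gg_i(M)$, and these coincide if $B_i$ misses $M$.

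Otherwise, there is a $(k+1)$-ball $D\subset B_i$ whose boundary is the union of $D\cap M=B_i\cap M$ and of a $k$-ball $E'=D\cap\partial B_i$. The map $g_i$ fixes $E'$. So pushing $G(M)$ across $G(D)$, and pushing $Gg_i(M)$ across $Gg_i(D)$, give the same link. Both operations are linear isotopies by the first part. \epf

\begin{cor}\label{markovflat}
Let $k\ge1$ and $l\ge2$. Two locally flat closed braids in $\R^{k+l}$ are ambient isotopic if and only if they are Markov equivalent. Consequently, the ambient isotopy classes of locally flat links correspond bijectively to the Markov classes of locally flat closed braids.
\end{cor}

\pf Combine Theorems \ref{alexander} and \ref{markov} with Proposition \ref{linear} and Lemma \ref{stable}(c). \epf

\section{Conclusion and research trends}\label{concl}

We have shown that the correspondence between links and closed braids holds in the PL category in every dimension and in every codimension $l\ge2$. Several questions remain.

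The first concerns the branch set, which our construction does not control. For surfaces in $\R^4$ one can work with simple braids \cite{Ka3}. The applications to contact geometry in \cite{EF} require smooth branch sets, and our method does not provide them.

The second concerns the moves. For $k\le2$ and $l=2$, the known Markov theorems use stabilizations in a standard form. We have not proved that our moves (I) and (II) reduce to such a form up to braid isotopy. Nor do we know whether Proposition \ref{linear} extends to links of codimension two which are not locally flat.

Finally, our induction may produce very many sheets. By Corollary \ref{gems}, one can minimize either the degree or the G-degree of $\Gamma$ over all the closed braids representing a given link. It would be interesting to compare these invariants of an embedding with the gem-complexity and the G-degree of the underlying manifold, studied in \cite{CCDG}.

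\end{document}
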